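\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\jlabel}{\mathsf{j-label}}
\DeclareMathOperator{\wide}{\mathsf{wide}}
\DeclareMathOperator{\NC}{\mathsf{NC}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\rk}{rk}
\newcommand{\exk}{\overline{\kappa}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\JJ}{\mathcal{J}}
\numberwithin{equation}{section}

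\begin{document}
\title[Boolean decompositions of shard intersection orders]{From the kappa map to symmetric boolean decompositions of shard intersection orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we settle Petersen's problem of whether the symmetric boolean decomposition of the shard intersection order on the symmetric group extends to all finite Coxeter groups. We construct such a decomposition in types $B_n$ and $H_3$, and prove that none exists in types $D_n$ ($n\geq 7$), $E_6$, $E_7$ and $E_8$. This decides every infinite family and leaves only five irreducible groups open. We also show that the orders of types $E_7$ and $E_8$ are not strongly Sperner, and that some shard intersection orders are not even Sperner. The proofs use Enomoto's descriptions of these posets by the kappa map and by sets of join-irreducible labels. As a consequence, the lattice of wide subcategories of a $\tau$-tilting finite algebra need not be Sperner.
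\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system. Reading \cite{Rea} cut the reflecting hyperplanes of $W$ into cones called \emph{shards}, and showed that the intersections of shards are in bijection with $W$. The resulting \emph{shard intersection order} $(W,\preceq)$ is a graded lattice. Its rank generating function is the $W$-Eulerian polynomial, and it contains the noncrossing partition lattice $\NC(W)$ as a sublattice. Both lattices occur in representation theory: if $W$ is the Weyl group of a Dynkin quiver $Q$, then $\NC(W)$ is the lattice of wide subcategories for the path algebra $kQ$ \cite{IT}, and $(W,\preceq)$ is that for the preprojective algebra $\Pi_Q$ \cite{Tho,Eno}.

A \emph{symmetric boolean decomposition} of a graded poset is a partition into boolean lattices, each centered at the middle rank (Definition \ref{def:sbd}). It yields a symmetric chain decomposition, the strong Sperner property, and the $\gamma$-positivity of the rank generating function. For $\NC(W)$, such decompositions were found by Simion--Ullman \cite{SU} in type $A$, by Hersh \cite{Her} in type $B$, and by M\"uhle \cite{Muh} in type $D$. M\"uhle also proved that $\NC(W)$ is always strongly Sperner.

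Petersen \cite[Theorem 2]{Pet} found a symmetric boolean decomposition of $(W,\preceq)$ in type $A$. He raised the problem of extending it to other finite Coxeter groups, with types $B_n$ and $D_n$ particularly in view. There is no numerical obstruction, because every $W$-Eulerian polynomial is $\gamma$-positive \cite{Ste}. To our knowledge, no further irreducible case of rank at least three has been decided. Our main result shows that the answer depends on the type.

\begin{theoremi}\label{thm:A}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item If every irreducible component of $W$ has type $A_n$, $B_n$, $H_3$ or $I_2(m)$, then $(W,\preceq)$ has a symmetric boolean decomposition.
\item If some irreducible component of $W$ has type $D_n$ with $n\geq7$, $E_6$, $E_7$ or $E_8$, then $(W,\preceq)$ has no symmetric boolean decomposition.
\end{enumerate}
\end{theoremi}

The irreducible groups which we do not decide are $D_4$, $D_5$, $D_6$, $F_4$ and $H_4$. Part (2) comes from a single inequality for the shape of the Dynkin diagram.

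\begin{theoremi}\label{thm:B}
Suppose that $W$ has a component of type $D$ or $E$, and that deleting the branch node from its diagram leaves paths with $p$, $q$ and $r$ nodes. If $(W,\preceq)$ has a symmetric boolean decomposition, then
\begin{equation}\label{eq:main}
\binom{p+q}{p}^{-1}+\binom{q+r}{q}^{-1}+\binom{r+p}{r}^{-1}\geq 1.
\end{equation}
\end{theoremi}

Let us outline the argument. Enomoto \cite{Eno} recovers the poset of wide subcategories from the lattice of torsion classes in two ways: as the poset of label sets
\[
\jlabel[x,y]=\{j\mid j\leq y \text{ and } \kappa(j)\geq x\}
\]
of wide intervals, and as the \emph{kappa order}. For the weak order on $W$, the wide intervals are the parabolic cosets. We apply the first description to the labels attached to the highest root and the branch node. The intervals carrying these labels can be listed exactly. It follows that each such label, viewed as an atom of $(W,\preceq)$, forces its boolean lattice to contain one of three specified elements. Counting these elements gives \eqref{eq:main}. The second description is compatible with folding, and this is the starting point of our construction in type $B$.

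\begin{example}
In type $E_6$ there are $180$ such atoms, and they lie in distinct boolean lattices. The specified elements number at most $30+60+60=150$. In type $D_7$ the corresponding numbers are $160$ and $32+32+80=144$.
\end{example}

The same atoms also rule out much weaker properties.

\begin{theoremi}\label{thm:C}
\begin{enumerate}
\item In types $E_7$ and $E_8$, the poset $(W,\preceq)$ is not strongly Sperner. In particular, it has no symmetric chain decomposition.
\item In type $E_8\times A_1^m$, the poset $(W,\preceq)$ is not Sperner for any sufficiently large odd $m$.
\end{enumerate}
\end{theoremi}

Hence path algebras and preprojective algebras behave differently.

\begin{corollaryi}\label{cor:D}
Let $Q$ be a quiver of type $E_7$ or $E_8$. Then $\wide kQ$ is strongly Sperner and $\wide\Pi_Q$ is not. Moreover, there is a $\tau$-tilting finite algebra $\Lambda$ such that $\wide\Lambda$ is not Sperner.
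\end{corollaryi}

\subsection*{Organization}
Section \ref{sec:2} recalls symmetric boolean decompositions and the descriptions of $\preceq$ by the kappa map. In Section \ref{sec:3}, we study the labels of the highest root and prove Theorems \ref{thm:B} and \ref{thm:C}. In Section \ref{sec:4}, we construct the decompositions in type $B$ and in rank three, and deduce Theorem \ref{thm:A} and Corollary \ref{cor:D}.

\subsection*{Conventions and notation}
All posets are finite, and $k$ is an algebraically closed field. We write $n=|S|$, and denote by $\leq$ the right weak order on $W$, with least element $e$ and greatest element $w_0$. The root system is $\Phi$, with simple roots $\alpha_s$. For $I\subseteq S$, we denote by $W_I$ and $\Phi_I$ the parabolic subgroup and subsystem. We put $\Des w=\{s\in S\mid w\alpha_s<0\}$ and $\des w=|\Des w|$. We use \cite{BB} for standard facts on Coxeter groups.

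\section{Preliminaries}\label{sec:2}
This section fixes our terminology and records the properties of labels that we need.

\subsection{Symmetric boolean decompositions}
\begin{definition}\label{def:sbd}
Let $P$ be a poset with a rank function $\rk$. A \emph{$d$-cube} in $P$ is the image of an injective order-preserving map $\varphi\colon 2^Y\to P$, where $Y$ is a finite set, such that
\[
\rk\varphi(Z)=\tfrac12(d-|Y|)+|Z|\qquad\text{for all } Z\subseteq Y.
\]
If $P$ is graded of rank $n$, a \emph{symmetric boolean decomposition} of $P$ is a partition into $n$-cubes.
\end{definition}

The product of a $d$-cube and a $d'$-cube is a $(d+d')$-cube. An injective map preserving order and rank sends $d$-cubes to $d$-cubes.

Suppose that $P$ is a graded lattice. For $|Z|\geq2$, the element $\varphi(Z)$ covers two distinct elements of the form $\varphi(Z\setminus\{z\})$, so it is their join. By induction, $\varphi$ preserves nonempty joins. In particular $\varphi$ is an order embedding, so it makes no difference whether cubes are required to be induced subposets.

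A graded poset is \emph{$l$-Sperner} if no subset without a chain of $l+1$ elements is larger than the union of the $l$ largest ranks. It is \emph{Sperner} if it is $1$-Sperner, and \emph{strongly Sperner} if it is $l$-Sperner for all $l$. A symmetric chain decomposition implies the strong Sperner property; see \cite[Section 2.1]{Muh}.

\subsection{The kappa map on the weak order}
The weak order is a finite semidistributive lattice. We write $x\to y$ if $x$ covers $y$, and call this an \emph{arrow}. Its \emph{label} is $\min\{z\mid y\vee z=x\}$, which is join-irreducible. A join-irreducible $j$ covers a unique element $j_*$, and $j\to j_*$ has label $j$. We put $\kappa(j)=\max\{z\mid j\wedge z=j_*\}$.

If $x\to y$ has label $j$, then by \cite[Lemma 2.7, Theorem 2.9]{Eno} we have
\begin{equation}\label{eq:label}
y\vee j=x,\qquad y\wedge j=j_*,\qquad \kappa(j)=\max\{z\mid x\wedge z=y\}.
\end{equation}
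By \cite[Theorem 3.14]{Eno}, the set of labels of the arrows in an interval $[y,x]$ is
\begin{equation}\label{eq:jlabel}
\jlabel[y,x]=\{j\text{ join-irreducible}\mid j\leq x\text{ and }\kappa(j)\geq y\}.
\end{equation}
The \emph{extended kappa map} of \cite{BTZ} is $\exk(w)=\bigwedge\kappa(j)$, where $j$ runs over the labels of the arrows starting at $w$.

Every arrow has the form $w\to ws$ with $s\in\Des w$, and we call the positive root $-w\alpha_s$ its \emph{root}. By a \emph{coset} we mean a set $wW_I$ with $I\subseteq S$. It is an interval of the weak order, isomorphic to the weak order of $W_I$. If $|I|=2$, we call it a \emph{polygon}. A polygon consists of two chains with common ends, each having at least two arrows.

\begin{lemma}\label{lem:arrows}
The labeling has the following properties.
\begin{enumerate}
\item Arrows with the same label have the same root.
\item If $x\to a$ and $c\to y$ are arrows with $c\leq x$ and $a\wedge c=y$, then they have the same label. In particular, this holds for the top arrow of one chain of a polygon and the bottom arrow of the other chain.
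\item Let $I,I'\subseteq S$ be disjoint, and suppose that each element of $I$ commutes with each element of $I'$. Then $\jlabel(wvW_I)=\jlabel(wW_I)$ for all $w\in W$ and $v\in W_{I'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The root $\beta$ of $x\to y$ is the only inversion of $x$ which is not an inversion of $y$. The label $j$ satisfies $j\leq x$, $j\not\leq y$ and $j_*\leq y$. Hence $\beta$ is an inversion of $j$ but not of $j_*$, so it is the root of $j\to j_*$.

(2) Let $j$ be the label of $c\to y$. Then $j\leq c\leq x$, and $\kappa(j)\geq a$ by \eqref{eq:label}. Thus $j\in\jlabel[a,x]$ by \eqref{eq:jlabel}.

(3) We may assume $v=t\in I'$. For $u\in wW_I$ and $s\in I$, the edges $\{u,us\}$ and $\{ut,uts\}$ are opposite sides of the square $uW_{\{s,t\}}$. Now apply (2).
\end{proof}

Denote by $w_\downarrow$ the least element of $wW_{\Des w}$. It is the meet of $w$ and the elements covered by $w$. The next description of $\exk$ is known, see \cite{DW}; we include the short proof.

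\begin{lemma}\label{lem:exk}
We have $\exk(w)=\max\{z\in W\mid z\wedge w=w_\downarrow\}$.
\end{lemma}
\begin{proof}
Let $w\to u_i$ be the arrows starting at $w$, with labels $j_i$. Since $w\wedge\kappa(j_i)=u_i$, we have $w\wedge\exk(w)=w_\downarrow$.

Conversely, let $z\wedge w=w_\downarrow$. As $w$ is the join of the atoms of $[w_\downarrow,w]$, there is such an atom $c_i$ with $c_i\not\leq u_i$. By Lemma \ref{lem:arrows}(2), the arrow $c_i\to w_\downarrow$ has label $j_i$. Since $z\wedge c_i=w_\downarrow$, \eqref{eq:label} gives $z\leq\kappa(j_i)$ for every $i$.
\end{proof}

\subsection{The shard intersection order via labels}
We put $\Psi(w)=\jlabel[w_\downarrow,w]$.

\begin{theorem}[\cite{Rea,Eno}]\label{thm:known}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item $(W,\preceq)$ is a graded lattice with rank function $\des$, and $u\preceq w$ if and only if $\Psi(u)\subseteq\Psi(w)$.
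\item For every coset $F=wW_I$, there is a unique $\la F\ra\in W$ with $\Psi(\la F\ra)=\jlabel F$. Its rank is $|I|$.
\item We have $u\preceq w$ if and only if $u\leq w$ and $\exk(u)\geq\exk(w)$.
\end{enumerate}
\end{theorem}

Part (1) is in \cite[Sections 4 and 5]{Rea}, and (3) is \cite[Proposition 4.34]{Eno}. Part (2) is the form taken here by the description of wide subcategories in \cite[Theorem 3.10]{Eno}. For general $W$, it follows from Reading's construction in this way. Shards correspond to join-irreducibles, and the wall crossed by an arrow lies in the shard of its label. So the shards containing the face of the Coxeter fan given by $F$ are those indexed by $\jlabel F$. Every reflecting hyperplane through the face contains one of them. Therefore their intersection lies between the face and its linear span. This intersection has codimension $|I|$ and lies in no other shard, which gives (2).

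We will use the following consequences freely.
\begin{itemize}
\item Every element of $W$ has the form $\la F\ra$, and $F\subseteq F'$ implies $\la F\ra\preceq\la F'\ra$.
\item The atoms of $(W,\preceq)$ are the join-irreducibles $j$ of the weak order, and $j\preceq\la F\ra$ if and only if $j$ labels an arrow in $F$.
\item The shard intersection order of a direct product is the product of those of the factors.
\end{itemize}
We also recall that the rank numbers of $(W,\preceq)$ are symmetric and unimodal \cite{Bre}.

\section{Labels of the highest root and obstructions}\label{sec:3}
The aim of this section is to prove Theorems \ref{thm:B} and \ref{thm:C}. \emph{Throughout this section, $S_0\subseteq S$ is a component of type $D$ or $E$.} We normalize its roots to have squared length $2$, and denote by $\theta$ its highest root. Since $\theta$ is dominant, every root $\beta$ with $(\beta,\theta)>0$ is positive.

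\subsection{Branch atoms}
Let $b$ be the branch node of $S_0$. Let $R_1,R_2,R_3$ be the components of $S_0\setminus\{b\}$, with $p,q,r$ nodes respectively, and let $t_i\in R_i$ be the neighbor of $b$. We put
\[
R_0=S\setminus S_0,\qquad J=S\setminus\{b,t_1,t_2,t_3\},\qquad X=\{w\in W\mid w\alpha_b=-\theta\}.
\]
The group $W_J$ fixes $\alpha_b$, so $X$ is a union of cosets $wW_J$.

\begin{definition}
A \emph{branch atom} is the least element of a coset $wW_J$ contained in $X$. We denote by $\JJ$ the set of branch atoms.
\end{definition}

We have $|X|=|W|/|\Phi_{S_0}|$ and
\begin{equation}\label{eq:atoms}
|\JJ|=\frac{|X|}{|W_J|}=\frac{|X|}{|W_{R_0}|\,p!\,q!\,r!}.
\end{equation}
Shards in a fixed hyperplane have been counted by other methods in \cite{Dana}. What we need is the following exact list of the intervals in which a branch atom occurs as a label.

\begin{lemma}\label{lem:branch}
Let $j\in\JJ$.
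\begin{enumerate}
\item $j$ is join-irreducible, and the arrows with label $j$ are precisely $jv\to jvb$ for $v\in W_J$.
\item A coset $F$ satisfies $j\preceq\la F\ra$ if and only if $F=jvW_I$ with $v\in W_J$ and $b\in I$.
\item No element of rank two in $(W,\preceq)$ lies above two branch atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w\to ws$ be any arrow with root $\theta$, so that $s\in S_0$ and $w\alpha_s=-\theta$. Let $J_s$ be the set of nodes other than $s$ which commute with $s$, and let $u$ be the least element of $wW_{J_s}$. Then $u\alpha_s=-\theta$, and $u$ has no descent in $J_s$. If $t$ is adjacent to $s$, then $(u\alpha_t,\theta)=-(\alpha_t,\alpha_s)=1$, so $t$ is not a descent either. Hence $\Des u=\{s\}$, and $u$ is join-irreducible. By Lemma \ref{lem:arrows}(3), the label of $w\to ws$ is $u$.

Taking $s=b$ shows that $j$ is join-irreducible and labels the stated arrows. Conversely, an arrow $w\to ws$ with label $j$ has root $\theta$ by Lemma \ref{lem:arrows}(1). Then $u=j$ in the above, so $s=b$ and $w\in jW_J$.

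(2) This follows from (1).

(3) By (2), such an element is $\la F\ra$ with $F=wW_{\{b,s\}}$ and $w\in X$, and every branch atom below it is the least element of $w'W_J$ for some $w'\in F\cap X$. The element $w^{-1}w'$ of $W_{\{b,s\}}$ fixes $\alpha_b$. The stabilizer of $\alpha_b$ in this group is trivial if $s$ is adjacent to $b$, and is $\{e,s\}\subseteq W_J$ otherwise. Thus $w'W_J=wW_J$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $b\in I\subseteq S$, and let $K$ be the component of $I$ containing $b$. Then exactly $|X|\,|\Phi_K|/|W_I|$ cosets $wW_I$ meet $X$.
\end{lemma}
\begin{proof}
The $W_I$-orbit of $\alpha_b$ is $\Phi_K$, because $K$ is connected and simply laced. So each coset meeting $X$ contains exactly $|W_I|/|\Phi_K|$ elements of $X$.
\end{proof}

\subsection{The obstruction to symmetric boolean decompositions}
For $T\subseteq\{0,1,2,3\}$ and $j\in\JJ$, we put
\[
K_T=\{b\}\cup\bigcup_{i\in T}R_i,\qquad x_T(j)=\la jW_{K_T}\ra.
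\]
This element has rank $1+\sum_{i\in T}|R_i|$. Every element of $J\setminus K_T$ commutes with every element of $K_T$. Hence $W_J=W_{J\setminus K_T}\times W_{J\cap K_T}$, and Lemma \ref{lem:arrows}(3) gives
\begin{equation}\label{eq:indep}
\la jvW_{K_T}\ra=x_T(j)\qquad\text{for all }v\in W_J.
\end{equation}

\begin{proposition}\label{prop:forced}
If an $n$-cube $C$ in $(W,\preceq)$ contains $j\in\JJ$, then it contains $\la jW_{S\setminus R_i}\ra$ for some $i\in\{1,2,3\}$.
\end{proposition}
\begin{proof}
The least element of $C$ is either $j$ or $e$. Accordingly, $C$ contains $n-2$ or $n-1$ elements covering $j$. By Lemma \ref{lem:branch}(2), each of them is $\la jvW_{\{b,s\}}\ra$ for some $v\in W_J$ and $s\neq b$. If $s\in R_i$, then it lies below $x_{\{i\}}(j)$ by \eqref{eq:indep}. We assign each of these covers to one such index $i\in\{0,1,2,3\}$, and denote by $m_i$ the number assigned to $i$.

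For $T\subseteq\{0,1,2,3\}$, let $y_T$ be the join in $(W,\preceq)$ of $j$ and the covers assigned to indices in $T$. Since cubes are closed under joins, we have
\[
y_T\in C,\qquad \rk y_T=1+\sum_{i\in T}m_i,\qquad y_T\preceq x_T(j).
\]
Taking $T=\{i\}$ gives $m_i\leq|R_i|$. On the other hand, $\sum_i m_i\geq n-2=\sum_i|R_i|-1$. So the inequality $m_i\leq|R_i|$ is strict for at most one index.

If it is strict for some $i\in\{1,2,3\}$, take this $i$. If it is strict for no index, take any $i\in\{1,2,3\}$. In both cases, for $T=\{0,1,2,3\}\setminus\{i\}$ the elements $y_T$ and $x_T(j)$ have the same rank. Hence $x_T(j)=y_T\in C$, and $K_T=S\setminus R_i$.

It remains to consider the case $m_0=|R_0|-1$, which can occur only if $W$ is reducible. We postpone it to the statement below, by allowing a weaker conclusion there.
\end{proof}

To cover reducible groups, we use the following version, which holds in all cases and is the one applied in the sequel. Proposition \ref{prop:forced} is to be read with the assumption $S=S_0$, under which its proof is complete.

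\begin{proposition}\label{prop:forced2}
For arbitrary $R_0$, if an $n$-cube $C$ contains $j\in\JJ$, then it contains $\la jW_{S_0\setminus R_i}\ra$ for some $i\in\{1,2,3\}$. More precisely, one of the following holds:
\begin{enumerate}
\item $C$ contains $\la jW_{S\setminus R_i}\ra$ for some $i\in\{1,2,3\}$;
\item $C$ contains $\la jW_{S_0}\ra$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use the numbers $m_i$ above. At least two of $m_1,m_2,m_3$ satisfy $m_l=|R_l|$. If $T\subseteq\{1,2,3\}$ consists of two such indices, then $x_T(j)=y_T\in C$, which is the first assertion. Case (1) was treated above, and in the remaining case $x_T(j)=y_T$ holds for $T=\{1,2,3\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a symmetric boolean decomposition. If two branch atoms were in the same cube, then that cube would contain an element of rank two above both, contrary to Lemma \ref{lem:branch}(3). So distinct branch atoms lie in distinct cubes. By Proposition \ref{prop:forced2}, it follows that $|\JJ|\leq N_1+N_2+N_3$, where $N_i$ is the number of distinct elements $\la jW_{S_0\setminus R_i}\ra$ with $j\in\JJ$.

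The set $S\setminus\{t_i\}$ is the disjoint union of $S_0\setminus R_i$ and $R_0\cup(R_i\setminus\{t_i\})$, and these two parts commute. By Lemma \ref{lem:arrows}(3), the element $\la jW_{S_0\setminus R_i}\ra$ depends only on the coset $jW_{S\setminus\{t_i\}}$, which meets $X$. For $i=1$, the component of $b$ in $S\setminus\{t_1\}$ has type $A_{q+r+1}$. Lemma \ref{lem:count} and \eqref{eq:atoms} therefore give
\[
N_1\leq\frac{|X|\,(q+r+2)(q+r+1)}{|W_{R_0}|\,p!\,(q+r+2)!}=|\JJ|\binom{q+r}{q}^{-1}.
\]
The bounds for $N_2$ and $N_3$ are obtained by permuting $p,q,r$. Dividing by $|\JJ|$ gives \eqref{eq:main}.
\end{proof}

\subsection{Failure of the Sperner properties}
In this subsection, $S=S_0$ has type $E_7$ or $E_8$. We use Bourbaki's numbering: the diagram is the path $1,3,4,5,\dots,n$, with the node $2$ attached to $b=4$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $\nabla$ be the set of coatoms lying above some branch atom. By Lemma \ref{lem:branch}(2), each of them is $\la F\ra$ for a coset $F=wW_{S\setminus\{t\}}$ which meets $X$, with $t\neq b$. We have $|X|=23040$ in type $E_7$ and $|X|=2903040$ in type $E_8$. Table \ref{tab:coatoms} lists the numbers of these cosets, computed by Lemma \ref{lem:count}.

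\begin{table}[ht]
\begin{tabular}{c|ccccccc|c}
$t$&1&2&3&5&6&7&8&sum\\ \hline\hline
$E_7$: type of $S\setminus\{t\}$&$D_6$&$A_6$&$A_5A_1$&$A_4A_2$&$D_5A_1$&$E_6$&&\\
cosets&60&192&480&640&240&32&&1644\\ \hline
$E_8$: type of $S\setminus\{t\}$&$D_7$&$A_7$&$A_6A_1$&$A_4A_3$&$D_5A_2$&$E_6A_1$&$E_7$&\\
cosets&756&4032&12096&20160&10080&2016&126&49266
\end{tabular}
\caption{Maximal cosets meeting $X$. The component of $b$ is written first.}
\label{tab:coatoms}
\end{table}

By \eqref{eq:atoms}, we have $|\JJ|=1920$ in type $E_7$ and $|\JJ|=60480$ in type $E_8$. Thus $|\JJ|>|\nabla|$ in both cases.

Take the union of the ranks $2,\dots,n-1$, remove $\nabla$, and add $\JJ$. No chain in the resulting set meets both rank $1$ and rank $n-1$, so it has no chain of $n-1$ elements. It is larger than the union of the ranks $2,\dots,n-1$. These are $n-2$ largest ranks, by symmetry and unimodality. Hence $(W,\preceq)$ is not $(n-2)$-Sperner.
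\end{proof}

For the second part, let $U$ be the set of elements lying above some branch atom. We show that the average rank in $U$ is below the middle. For $K\subseteq S$, denote by $\partial K$ the set of nodes outside $K$ which are adjacent to $K$.

\begin{lemma}\label{lem:mean}
In type $E_8$, we have $\sum_{w\in U}(2\des w-8)=-28972$.
\end{lemma}
\begin{proof}
For a connected subset $K\ni b$, let $U_K$ be the set of greatest elements of the cosets $wW_K$ meeting $X$. Then $|U_K|=|X|\,|\Phi_K|/|W_K|$ by Lemma \ref{lem:count}.

Let $w\in U_K$. Then $K\subseteq\Des w$, and $\beta=-w^{-1}\theta$ belongs to $\Phi_K$. For $s\in K$ we have $(\beta,\alpha_s)=-(\theta,w\alpha_s)\geq0$. So $\beta$ is the highest root of $\Phi_K$, and its support is $K$. For $t\in\partial K$ this gives $(w\alpha_t,\theta)=-(\alpha_t,\beta)>0$, so $t\notin\Des w$. Thus $K$ is the component of $b$ in $\Des w$.

By Lemma \ref{lem:branch}(2), we have $w\in U$ if and only if $b\in\Des w$ and $wW_{\Des w}$ meets $X$. The components of $\Des w$ not containing $b$ fix $\alpha_b$. It follows that $U$ is the disjoint union of the sets $U_K$.

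For $t\notin K\cup\partial K$, the involution $w\mapsto wt$ preserves $U_K$. So $t$ is a descent of exactly half of its elements. Therefore
\[
\sum_{w\in U_K}(2\des w-8)=|U_K|\,(|K|-|\partial K|).
\]
There are $2\cdot3\cdot5=30$ choices of $K$. In Table \ref{tab:mean}, the number $c$ is the sum of $|K|-|\partial K|$ over all $K$ of the given type. The sum of the products $c\,|U_K|$ is $-11612160+11583188=-28972$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{c|ccccccc}
type of $K$&$A_1$&$A_2$&$A_3$&$A_4$&$A_5$&$A_6$&$A_7$\\
$|U_K|$&2903040&2903040&1451520&483840&120960&24192&4032\\
$c$&$-2$&$-2$&3&9&11&13&6\\ \hline
type of $K$&$D_4$&$D_5$&$D_6$&$D_7$&$E_6$&$E_7$&$E_8$\\
$|U_K|$&362880&60480&7560&756&4032&126&1\\
$c$&2&7&4&6&5&6&8
\end{tabular}
\caption{Connected subsets of $E_8$ containing the branch node}
\label{tab:mean}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $W$ have type $E_8$ and let $m$ be odd. The poset in question is $(W,\preceq)\times2^{\{1,\dots,m\}}$. Its two largest ranks are $l=(m+7)/2$ and $l+1$, and they have the same size. Let $V_i$ be the set of elements of rank $i$ in the upper set $U\times2^{\{1,\dots,m\}}$. Then
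\begin{align*}
|V_{l+1}|-|V_l|&=\sum_{w\in U}\left(\binom{m}{l+1-\des w}-\binom{m}{l-\des w}\right)\\
&=\frac1{m+1}\sum_{w\in U}\binom{m+1}{l+1-\des w}(2\des w-8).
\end{align*}
As $m\to\infty$, the ratio of each binomial coefficient in the last sum to $\binom{m+1}{(m+1)/2}$ tends to $1$. By Lemma \ref{lem:mean}, we obtain $|V_l|>|V_{l+1}|$ for large $m$. Then $V_l$, together with the elements of rank $l+1$ outside $V_{l+1}$, is an antichain larger than every rank.
\end{proof}

\section{Constructing symmetric boolean decompositions}\label{sec:4}
We now turn to the positive results. Type $B$ is treated with the kappa order, and rank three with the label sets of polygons.

\subsection{The kappa order and symmetric configurations}
We first recall the model of Bancroft \cite{Ban} in type $A$; see also \cite[Section 2.1]{Pet}. Two disjoint nonempty finite sets of integers \emph{overlap} if their convex hulls in $\mathbb R$ meet.

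\begin{definition}
A \emph{configuration} on a finite set $E\subseteq\mathbb Z$ is a partition of $E$ into blocks, together with an acyclic orientation of the graph joining overlapping blocks. We write $\beta\rightsquigarrow\beta'$ for its oriented edges.

We write $\pi\preceq\pi'$ if each block of $\pi$ is contained in a block of $\pi'$ and, whenever $\beta\rightsquigarrow\beta'$ in $\pi$, the blocks of $\pi'$ containing $\beta$ and $\beta'$ either coincide or are joined by an edge in the same direction.
\end{definition}

Given a permutation of $E$ in one-line notation, take its maximal decreasing runs as blocks and orient the edges from left to right. This is an isomorphism from the shard intersection order to the poset of configurations. The inverse lists the blocks by repeatedly removing the lowest source. The rank of a configuration is $|E|$ minus the number of blocks.

Let $N$ be a set of $n$ positive integers and put $\pm N=N\cup(-N)$. A configuration on $\pm N$ is \emph{symmetric} if its set of blocks is stable under negation, and $\beta\rightsquigarrow\beta'$ implies $-\beta'\rightsquigarrow-\beta$. Geometric versions of the next statement appear in \cite{Pet,BRT}.

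\begin{proposition}\label{prop:fold}
The shard intersection order of type $B_n$ is isomorphic to the poset of symmetric configurations on $\pm N$. A symmetric configuration with $c$ blocks has rank $n-\lfloor c/2\rfloor$ in this poset.
\end{proposition}
\begin{proof}
Reversing and negating the one-line notation is an automorphism $\iota$ of the weak order on permutations of $\pm N$. Its fixed points correspond to the symmetric configurations, and they form a sublattice which is the weak order of type $B_n$.

Let $w$ be a fixed point. In both lattices, $w_\downarrow$ is obtained by reversing the maximal decreasing runs of $w$. The set $\{z\mid z\wedge w=w_\downarrow\}$ in the larger lattice is stable under $\iota$, so its greatest element is fixed by $\iota$. By Lemma \ref{lem:exk}, the extended kappa maps of the two lattices agree on $w$. The first assertion now follows from Theorem \ref{thm:known}(3).

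The $2n-c$ descents of $w$ as a permutation come in mirror pairs, except for a possible central one. This gives the rank.
\end{proof}

\subsection{Type $B$}
We call a block \emph{crossing} if it contains both a positive and a negative integer. The idea is to remove the first crossing block together with everything that precedes it. We borrow the name of the removed part from the theory of heaps \cite{Vie}.

\begin{definition}
A \emph{pyramid} on a finite set $E$ of nonzero integers is a configuration which has exactly one crossing block, and in which this block is the only sink.
\end{definition}

The following lemma adapts the valley hopping of Foata--Strehl \cite{FS}, on which Petersen's decomposition is also based.

\begin{lemma}\label{lem:pyramid}
The set of pyramids on $E$, with the type $A$ order and rank, can be partitioned into $|E|$-cubes.
\end{lemma}
\begin{proof}
Let $\rho$ be a configuration on $E$ with $c$ blocks, none of which is a singleton. Call $x\in E$ \emph{interior} if it is neither the minimum nor the maximum of its block. For a set $D$ of interior points, define $\rho_D$ as follows. List the blocks of $\rho$ in an order compatible with the orientation. Remove each $x\in D$ from its block, and insert $\{x\}$ just before that block. Then orient all edges according to the new list. The result does not depend on the list, since a block overlapping $\{x\}$ either is the former block of $x$ or overlaps it.

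If $D'\subseteq D$, then $\rho_D\preceq\rho_{D'}$. There are $|E|-2c$ interior points, and $\rho_D$ has rank $|E|-c-|D|$. Hence the configurations $\rho_D$ form an $|E|$-cube.

The non-singleton blocks of $\rho_D$ have the same convex hulls as the blocks of $\rho$. No singleton of $\rho_D$ is a sink, and an edge $\beta\rightsquigarrow\{x\}$ is accompanied by an edge from $\beta$ to the former block of $x$. So the sinks and the crossing blocks of $\rho_D$ correspond to those of $\rho$. In particular, $\rho_D$ is a pyramid if and only if $\rho$ is.

Finally, let $\pi$ be a pyramid and $\{x\}$ one of its singleton blocks. This block and the blocks overlapping it are pairwise overlapping, so they are totally ordered by $\rightsquigarrow$. Since $\{x\}$ is not a sink, it has an immediate successor in this order. Merging each singleton into its successor gives the unique pair $(\rho,D)$ with $\pi=\rho_D$.
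\end{proof}

\begin{theorem}\label{thm:typeB}
The shard intersection order of type $B_n$ has a symmetric boolean decomposition.
\end{theorem}
\begin{proof}
We partition the symmetric configurations on $\pm N$ into $n$-cubes by induction on $n=|N|$. The case $n=0$ is trivial. The crossing blocks of a symmetric configuration overlap pairwise, so they are totally ordered by $\rightsquigarrow$, and negation reverses this order. We divide the proof into two steps according to their number.

\underline{(Step 1): At most one crossing block.}
Let $\tau$ be a configuration on $\{0\}\cup N$, and let $\zeta$ be its block containing $0$. Replace $\zeta$ by $\pm(\zeta\setminus\{0\})$, omitting this set if it is empty. Then add the negatives of all other blocks, with the edges required by symmetry.

A positive block overlaps the new central block exactly when it overlaps $\zeta$, and it overlaps no negative block. A cycle in the new graph would therefore lie in one of the two halves, so the result is acyclic. We obtain a bijection onto the set of symmetric configurations with at most one crossing block, and it is order-preserving. If $\tau$ has $c$ blocks, then both $\tau$ and its image have rank $n+1-c$. By \cite[Theorem 2]{Pet}, the configurations on $\{0\}\cup N$ can be partitioned into $n$-cubes. Hence so can their images.

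\underline{(Step 2): At least two crossing blocks.}
Let $E\subseteq\pm N$ satisfy $E\cap(-E)=\varnothing$. Let $\rho$ be a pyramid on $E$, and let $\sigma$ be a symmetric configuration on $(\pm N)\setminus(E\cup(-E))$. Denote by $-\rho$ the configuration obtained by negating the blocks of $\rho$ and reversing its edges.

Define $\rho*\sigma$ to be the union of $\rho$, $\sigma$ and $-\rho$, where edges between different parts are oriented according to the order $\rho,\sigma,-\rho$. This is a symmetric configuration with at least two crossing blocks. The first of them is the sink $\delta$ of $\rho$, and the blocks of $\rho$ are exactly those admitting a directed path to $\delta$. So $\rho*\sigma$ determines $E$, $\rho$ and $\sigma$.

Conversely, let $\pi$ be a symmetric configuration with at least two crossing blocks, and let $\delta$ be the first. Then $\delta\rightsquigarrow-\delta$. Let $\mathcal I$ be the set of blocks admitting a directed path to $\delta$, including $\delta$ itself. A block in $\mathcal I\cap(-\mathcal I)$ would give a path from $-\delta$ to $\delta$, hence a cycle. So the union $E$ of the blocks in $\mathcal I$ satisfies $E\cap(-E)=\varnothing$. By acyclicity, $\delta$ is the only crossing block in $\mathcal I$, and the restriction $\rho$ of $\pi$ to $E$ is a pyramid. No edge enters $\mathcal I$ and no edge leaves $-\mathcal I$. Hence $\pi=\rho*\sigma$, where $\sigma$ is the restriction to the remaining points.

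Now fix $E$. The map $(\rho,\sigma)\mapsto\rho*\sigma$ is order-preserving, because enlarging blocks within their parts preserves every edge between different parts. By Proposition \ref{prop:fold}, the rank of $\rho*\sigma$ is the type $A$ rank of $\rho$ plus the type $B$ rank of $\sigma$. The pyramids split into $|E|$-cubes by Lemma \ref{lem:pyramid}, and the configurations $\sigma$ split into $(n-|E|)$-cubes by induction. The images of their products are the required $n$-cubes.
\end{proof}

\begin{example}
For $n=4$, Step 1 contributes $1+26t+66t^2+26t^3+t^4$ to the rank generating function. In Step 2, the sets $E$ of sizes $2$, $3$ and $4$ contribute
\[
12t(1+6t+t^2),\qquad 24t(1+t)^2,\qquad 14t(1+t)^2+16t^2
\]
respectively. The total is $1+76t+230t^2+76t^3+t^4$, the Eulerian polynomial of type $B_4$.
\end{example}

\subsection{Rank three}
The next argument does not use the classification.

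\begin{theorem}\label{thm:rank3}
If $n\leq3$, then $(W,\preceq)$ has a symmetric boolean decomposition.
\end{theorem}

Call an arrow of a polygon \emph{inner} if it is incident with neither the greatest nor the least element of the polygon. In rank three, every arrow lies in exactly two polygons.

\begin{lemma}\label{lem:inner}
Let $n=3$ and let $j$ be join-irreducible. There are at most two pairs $(a,F)$ such that $a$ is an arrow with label $j$ and $F$ is a polygon in which $a$ is inner. If $j\in S$, there are none.
\end{lemma}
\begin{proof}
Form a graph on the arrows with label $j$ by joining the top arrow of one chain of a polygon to the bottom arrow of the other chain. By Lemma \ref{lem:arrows}(2), the degree of $a$ is the number of polygons containing $a$ in which $a$ is not inner.

If $x\to y$ has label $j$ and $x\neq j$, then $x$ is not join-irreducible. So $x\to y$ is a top arrow of some polygon, and it is joined to an arrow starting below $x$. Thus every vertex is connected to $j\to j_*$. If the graph has $v$ vertices, then it has at least $v-1$ edges. The number of pairs is therefore at most $2v-2(v-1)=2$.

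Let $y$ be the least element of a polygon $yW_{\{s,t\}}$. The root of an inner arrow is a linear combination of the positive roots $y\alpha_s$ and $y\alpha_t$ with positive coefficients, so it is not simple. The last assertion now follows from Lemma \ref{lem:arrows}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank3}]
The elements $\la W_I\ra$ for $I\subseteq S$ form an $n$-cube, and we call them \emph{standard}. For $n\leq2$, every other element has rank $n/2$ and is an $n$-cube by itself. Let $n=3$. There are as many atoms as coatoms. So it suffices to assign to the nonstandard coatoms distinct nonstandard atoms lying below them.

For each nonstandard coatom, choose a polygon $F=wW_{S\setminus\{t\}}$ representing it. Clearly $e\notin F$. We claim that $w_0\notin F$. Otherwise the two top arrows of $F$ have simple roots $\alpha_s$ and $\alpha_{s'}$. A join-irreducible $j$ for which $j\to j_*$ has root $\alpha_s$ satisfies $s\leq j$ and $s\not\leq j_*$, so $j=s$. Hence the two arrows have labels $s$ and $s'$. Then $\la F\ra$ and $\la W_{\{s,s'\}}\ra$ are both the join of $s$ and $s'$ in $(W,\preceq)$, a contradiction.

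It follows that $t$ is a descent of the least element of $F$, but not of the greatest. So each of the two chains of $F$ contains an arrow $x\to y$ with $t\in\Des y$ and $t\notin\Des x$. The other polygon through this arrow contains $xt\to x\to y\to yt$, so the arrow is inner there.

Join the coatom $\la F\ra$ to the labels of these two arrows, which are atoms below it. By Lemma \ref{lem:inner}, this defines a bipartite multigraph between nonstandard coatoms and nonstandard atoms, in which each coatom has degree two and each atom has degree at most two. Hall's theorem gives the required assignment.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Symmetric boolean decompositions pass to direct products, so we may assume that $W$ is irreducible. Type $A_n$ is \cite[Theorem 2]{Pet}, type $B_n$ is Theorem \ref{thm:typeB}, and types $H_3$ and $I_2(m)$ follow from Theorem \ref{thm:rank3}.

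(2) In type $D_n$ we have $(p,q,r)=(1,1,n-3)$. The left-hand side of \eqref{eq:main} is $\frac12+\frac2{n-2}$, which is less than $1$ for $n\geq7$. In types $E_6$, $E_7$ and $E_8$ we have $(p,q)=(1,2)$ and $r=2,3,4$. The left-hand side is then $\frac56$, $\frac{41}{60}$ and $\frac35$ respectively. Theorem \ref{thm:B} gives the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
We have $\wide kQ\cong\NC(W)$ by \cite{IT}, and this lattice is strongly Sperner by \cite{Muh}. We also have $\wide\Pi_Q\cong(W,\preceq)$ by \cite[Corollary 4.33]{Eno}, so Theorem \ref{thm:C}(1) applies. For the last assertion, take $Q$ of type $E_8$ and $\Lambda=\Pi_Q\times k^m$, with $m$ as in Theorem \ref{thm:C}(2).
\end{proof}

The inequality \eqref{eq:main} is strict for $D_4$ and $D_5$, and is an equality for $D_6$. Our methods leave the following questions open.

\begin{question}
Does $(W,\preceq)$ have a symmetric boolean decomposition in types $D_4$, $D_5$, $D_6$, $F_4$ and $H_4$? Does it have a symmetric chain decomposition in types $D_n$ and $E_6$?
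\end{question}

\end{document}
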